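# Canonical quantization of the stable locus of a symmetric Poisson group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Q$ be the stable locus of a symmetric Poisson group $G$. Xu proved that a component of $Q$ is a Poisson symmetric space if the Poisson tensor of $G$ vanishes at one of its points. He suggested quantizing these components as quantum homogeneous spaces. We remove the vanishing hypothesis and carry out the quantization for every symmetric Poisson group and every component. The group need not be reductive, connected or coboundary. Given a quantization of $G$ compatible with the involution, the compatible quantization of $Q$ is unique up to a unique equivalence, and it is functorial. The classical statement also extends to Poisson groupoids.

## 1. Introduction

We work in either of two settings.

* **Smooth:** real Lie groups and manifolds, with $\mathcal O(M)=C^\infty(M)$.
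* **Algebraic:** complex affine algebraic groups and smooth affine varieties, with $\mathcal O(M)$ the regular functions.

Components of a manifold may have different dimensions. In the smooth setting, "étale" means a local diffeomorphism.

A *symmetric Poisson group* $(G,\pi,\Phi)$ is a Poisson group with an involutive anti-automorphism $\Phi$ that is a Poisson map. Equivalently, $\theta(g)=\Phi(g)^{-1}$ is an involutive anti-Poisson automorphism, as in Fernandes [F]. The group acts on the stable locus
$$Q=\{x\in G:\Phi(x)=x\}\qquad\text{by}\qquad g\cdot x=gx\Phi(g).$$
Restricting $\pi$ to $\Phi$-invariant covectors gives a Poisson tensor $\pi_Q$ on $Q$ [X, §4.1].

### 1.1. Previous results

Xu's theorem [X, Theorem 5.9] concerns a point $x\in Q$ with $\pi(x)=0$. It says that the orbit map $G\to(Q,2\pi_Q)$, $g\mapsto g\cdot x$, is Poisson, so that the component of $x$ is a Poisson symmetric space. Quantization is proposed in [X, Remark 5.10].

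On the classical side, the fixed-point construction was extended to proper actions in [FOR]. For quasitriangular reductive groups, Poisson homogeneous structures on conjugacy classes and twisted conjugacy classes are known; see [Ka, BIL].

Etingof and Kazhdan [EK] quantized every Poisson group and asked which Poisson homogeneous spaces can be quantized equivariantly. The case of quotients by coisotropic subgroups is stated as an open problem in [CG, §3.5]. The strongest results I know that bear on symmetric spaces are the following.

* Etingof and Kazhdan [EK] quantize $G/K$ when $\mathfrak k$ is a Lie sub-bialgebra. For $\mathfrak k=\mathfrak g^\theta$ this requires the cobracket to vanish on $\mathfrak k$, since $\delta(\mathfrak k)\subset\mathfrak k\wedge\mathfrak g^{-\theta}$.
* They also quantize quotients of a Drinfeld double by Lagrangian subgroups. Li-Bland and Ševera [LS] treat spaces on which the double acts with coisotropic stabilizers.
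* Donin and Shnider [DS] quantize the $r$-matrix brackets on symmetric spaces of semisimple groups.
* Letzter [L] and Kolb [Ko] construct quantum symmetric pairs in Drinfeld–Jimbo quantum groups. A comparison with the cyclotomic KZ construction is made in [DNTY].
* Song [So] shows that quantum symmetric pairs quantize homogeneous spaces of duals of standard semisimple Poisson groups, including the space of Stokes matrices.

None of these covers a general symmetric Poisson group.

### 1.2. Definitions

A *symmetric $G$-space* is a $G$-manifold $X$ with an equivariant étale map $\mu:X\to Q$. Write $a:G\times X\to X$ for the action, and put
$$\iota(x)=\mu(x)^{-1}\cdot x .$$
There are two main examples (see Lemma 4). One is $X=Q$, where $\iota(x)=x^{-1}$. The other is $X=G/K$ for an open subgroup $K\subset G^\theta$, where $\mu(gK)=g\Phi(g)$ and $\iota(gK)=\theta(g)K$.

Let $f:N\to M$ be a map. A $p$-linear map $\mathcal O(M)^p\to\mathcal O(N)$ is *differential along $f$* if it is a finite sum of maps
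$$(u_1,\dots,u_p)\mapsto c\,f^*(D_1u_1)\cdots f^*(D_pu_p),$$
where $c\in\mathcal O(N)$ and the $D_i$ are differential operators. Such maps are closed under composition. They also have external products, written $\boxtimes$, which act on functions on product manifolds. We apply these notions coefficientwise to power series in $h$.

A *star product* on $M$ is an associative bidifferential deformation of the product on $\mathcal O(M)[[h]]$, with unit $1$. It *quantizes* the Poisson structure defined by $u*v-v*u=h\{u,v\}+O(h^2)$. Products of manifolds always carry the external product of the star products.

A *deformation of $G$* is a bialgebra structure $(*,\Delta)$ on $\mathcal O(G)[[h]]$ with counit $\mathrm{ev}_e$. Here $*$ is a star product, and $\Delta:\mathcal O(G)[[h]]\to\mathcal O(G\times G)[[h]]$ deforms the usual coproduct and is differential along the multiplication. The deformation is *symmetric* if
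$$\theta^*(u*v)=\theta^*v*\theta^*u,\qquad \Delta\theta^*=(\theta\times\theta)^*\Delta .$$

A *deformation of $X$* over it consists of a star product on $X$ and a unital algebra map
$$\rho=a^*+O(h):\mathcal O(X)[[h]]\to\mathcal O(G\times X)[[h]],$$
differential along $a$, such that $(\Delta\boxtimes1)\rho=(1\boxtimes\rho)\rho$. The counit axiom follows, because $(\mathrm{ev}_e\boxtimes1)\rho$ is idempotent and equals the identity modulo $h$. The deformation is *symmetric* if
$$\iota^*(u*v)=\iota^*v*\iota^*u,\qquad \rho\,\iota^*=(\theta\times\iota)^*\rho. \tag{1}$$
An *equivalence* of symmetric deformations is a series of differential operators $\mathrm{id}+O(h)$ that intertwines the products and coactions and commutes with $\iota^*$.

### 1.3. New results

**Theorem 1.** *Let $(G,\pi,\Phi)$ be any symmetric Poisson group and $X$ any symmetric $G$-space, for example all of $Q$. Let $\pi_X$ be the pullback of $2\pi_Q$ by $\mu$.*

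**(a)** *The tensor $\pi_X$ is the unique bivector field for which the action is Poisson and $\iota$ is anti-Poisson. In particular, every component of $(Q,2\pi_Q)$ is a Poisson symmetric space of the identity component of $G$.*

**(b)** *There is a symmetric deformation of $G$ that quantizes $\pi$.*

**(c)** *Over every such deformation, $X$ has a symmetric deformation. It quantizes $\pi_X$, and it is unique up to a unique equivalence.*

**(d)** *The deformation in (b) can be chosen, independently of $X$, with the following property. Whenever $\pi(\mu(x))=0$, pullback by the orbit map $g\mapsto g\cdot x$ deforms to an algebra map*
$$J:\mathcal O(X)[[h]]\to\mathcal O(G)[[h]],\qquad \Delta J=(1\boxtimes J)\rho .$$
*In particular, for every open subgroup $K\subset G^\theta$, the subalgebra $\mathcal O(G/K)\subset\mathcal O(G)$ deforms to a left coideal subalgebra.*

Xu's theorem is the first-order part of (d). Parts (a) and (c) also cover the components that his hypothesis excludes. Section 6 gives examples of such components, and shows that the hypothesis in (d) cannot be dropped.

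Part (c) comes from a rigidity theorem that does not mention Poisson structures. A *morphism* $(\psi,f):(G,X)\to(G',X')$ consists of a homomorphism $\psi$ with $\psi\theta=\theta'\psi$ and a $\psi$-equivariant map $f$ with $\mu'f=\psi\mu$. It satisfies $f\iota=\iota'f$.

**Theorem 2.** *Let $G$ and $G'$ be groups with involutive automorphisms and symmetric deformations.*

**(a)** *Every symmetric $G$-space has a symmetric deformation.*

**(b)** *Let $(\psi,f):(G,X)\to(G',X')$ be a morphism, and fix symmetric deformations of $X$ and $X'$. Let $\Psi=\psi^*+O(h)$ be a bialgebra map, differential along $\psi$, with $\Psi\theta'^*=\theta^*\Psi$. Then there is exactly one unital algebra map $F=f^*+O(h)$, differential along $f$, such that*
$$\rho F=(\Psi\boxtimes F)\rho',\qquad F\iota'^*=\iota^*F .$$

Finally, the classical statement holds for groupoids. Recall that an action of a Poisson groupoid $\Gamma$ on a Poisson manifold $Y$ is *Poisson* if its graph is coisotropic in $\Gamma\times Y\times\overline Y$ [LWX].

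**Theorem 3.** *Let $(\Gamma,\pi)$ be a Poisson groupoid with an involutive Poisson anti-automorphism $\Phi$, and let $Q=\Gamma^\Phi$. Then $g\cdot x=gx\Phi(g)$ is a Poisson action of $\Gamma$ on $(Q,2\pi_Q)$.*

The key step is Proposition 5: a natural involution acts by $-1$ on the entire cohomology of the deformation complex. Using an involution to eliminate quantization obstructions goes back to Donin and Shnider in the semisimple case [DS]. For Theorem 1(b) we use the construction of Ševera and Pulmann–Ševera [Š, PŠ] with an even associator. The link between even associators and opposite structures appears in Enriquez–Halbout [EH]. To my knowledge, Theorems 1(a), 1(c), 1(d), 2 and 3 are new in this generality.

## 2. The classical statements

**Lemma 4.** *The $G$-orbits in $Q$ are open. On every symmetric $G$-space,*
$$\iota^2=\mathrm{id},\qquad \iota(g\cdot x)=\theta(g)\cdot\iota(x),\qquad g\,\mu(x)=\mu(g\cdot x)\,\theta(g), \tag{2}$$
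*and*
$$\iota_*=-\mu(x)_*:\ T_{\iota x}X\longrightarrow T_xX. \tag{3}$$
*Here $\mu(x)_*$ is the differential of the action of the fixed group element $\mu(x)$.*

*Proof.* For $x\in Q$, the differential of $g\mapsto gx\Phi(g)$ at $e$ is $\xi\mapsto \xi x+\Phi_*(\xi x)$. Its image is the $+1$-eigenspace of $\Phi_*$, which is $T_xQ$. Hence orbits are open. The stabilizer of $e$ is $G^\theta$, so $G/K\to Q$ is étale for $K$ open in $G^\theta$. In the algebraic setting this map is finite, so $G/K$ is affine.

The last identity in (2) is the equivariance of $\mu$, and it implies the middle one. Moreover $\mu(\iota x)=\mu(x)^{-1}$, which gives $\iota^2=\mathrm{id}$.

The map $\mu$ is étale, equivariant and commutes with $\iota$, so it suffices to prove (3) on $Q$. There $\iota$ is inversion, whose differential at $x^{-1}$ is $v\mapsto -xvx$. The element $x$ acts by $y\mapsto xyx$. This proves (3). ∎

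**Proof of Theorem 3.** Let $\mathsf s,\mathsf t$ be the source and target maps, so that $gx$ is defined when $\mathsf s(g)=\mathsf t(x)$. If $\varphi$ is the base map of $\Phi$, then $\mathsf s\Phi=\varphi\mathsf t$ and $\mathsf t\Phi=\varphi\mathsf s$. For $x\in Q$ and $\mathsf s(g)=\mathsf t(x)$ we get $\mathsf s(x)=\mathsf t(\Phi g)$. Thus the formula defines an action along $\mathsf t|_Q$.

We use a fact from linear algebra. Let an involution $S$ of a vector space $V$ preserve a bivector and a coisotropic subspace $W$. Then $W^S$ is coisotropic in $V^S$ for the induced bivector. Indeed, an $S$-invariant covector that annihilates $W^S$ annihilates all of $W$, so the bivector vanishes on any two such covectors.

The graph of triple multiplication,
$$W=\{(g,x,k,gxk)\}\subset\Gamma\times\Gamma\times\Gamma\times\overline\Gamma,$$
is coisotropic, since its tangent spaces are compositions of linear coisotropic relations [W]. It is preserved by the Poisson involution
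$$S(g,x,k,y)=(\Phi k,\Phi x,\Phi g,\Phi y).$$
The fixed locus of $S$ is $\{(g,x,\Phi g,y):x,y\in Q\}\cong\Gamma\times Q\times Q$. Under this identification, $W^S$ is the graph of the action.

A covector $\alpha$ on the factor $\Gamma$ has the $S$-invariant extension $(\tfrac12\alpha,0,\tfrac12\Phi^*\alpha,0)$. The induced bivector on the fixed locus is therefore
$$\tfrac12\pi\oplus\pi_Q\oplus(-\pi_Q).$$
Since $T(W^S)=(TW)^S$, the graph of the action is coisotropic for this bivector. Multiplying the bivector by $2$ finishes the proof. ∎

**Proof of Theorem 1(a).** The action on $(Q,2\pi_Q)$ is Poisson by Theorem 3. Inversion on $G$ is anti-Poisson and commutes with $\Phi$, so it is anti-Poisson on $Q$. Both properties lift along $\mu$.

The difference $w$ of two bivector fields with these properties is $G$-invariant and satisfies $\iota_*w=-w$. By (3), every invariant bivector field satisfies $\iota_*w=w$. Hence $w=0$.

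By Lemma 4, the identity component of $G$ is transitive on each component of $Q$. The stabilizer of $x\in Q$ is the fixed subgroup of the involution $g\mapsto x\theta(g)x^{-1}$. So each component is a symmetric space. ∎

## 3. An acyclic deformation complex

Fix a morphism $(\psi,f):(G,X)\to(G',X')$. Let $G$ act on $X'$ through $\psi$, and define
$$f_q:G^q\times X\to X',\qquad f_q(g_1,\dots,g_q,x)=f(g_1\cdots g_q\cdot x).$$
For $p\ge1$ and $q\ge0$, let $C^{p,q}$ be the space of $p$-linear maps $\mathcal O(X')^p\to\mathcal O(G^q\times X)$ that are differential along $f_q$ and vanish when any argument is constant.

There are two commuting differentials. The Hochschild differential is
$$\begin{aligned}(bc)(u_0,\dots,u_p)={}&f_q^*u_0\;c(u_1,\dots,u_p)+\sum_{i=1}^{p}(-1)^ic(u_0,\dots,u_{i-1}u_i,\dots,u_p)\\&+(-1)^{p+1}c(u_0,\dots,u_{p-1})\,f_q^*u_p .\end{aligned}$$
With $\mathbf u=(u_1,\dots,u_p)$, the group differential is
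$$\begin{aligned}(\partial c)(\mathbf u)(g_1,\dots,g_{q+1},x)={}&c(g_1^*\mathbf u)(g_2,\dots,g_{q+1},x)\\&+\sum_{i=1}^q(-1)^ic(\mathbf u)(g_1,\dots,g_ig_{i+1},\dots,g_{q+1},x)\\&+(-1)^{q+1}c(\mathbf u)(g_1,\dots,g_q,g_{q+1}\cdot x).\end{aligned}$$
Let $C$ be the total complex, graded by $p+q$, with differential $D=b+(-1)^p\partial$.

Define two involutions by
$$(rc)(u_1,\dots,u_p)=(-1)^{(p-1)(p-2)/2}\,c(u_p,\dots,u_1),$$
$$(\sigma c)(\mathbf u)=(\theta^{\times q}\times\iota)^*\,(rc)(\iota'^*\mathbf u).$$
On $p$-cochains, reversal of the arguments commutes with $b$ up to the sign $(-1)^{p+1}$. The sign in $r$ compensates for this. Thus $r$ commutes with $b$ and $\partial$. By (2), so does $\sigma$. Also $r\sigma=\sigma r$.

**Proposition 5.** *The involution $\sigma$ acts by $-1$ on $H^\bullet(C,D)$. Consequently the invariant subcomplex $C^\sigma$ is acyclic.*

*Proof.* **Step 1: reduction to multivectors.** Let $V^{p,q}\subset C^{p,q}$ consist of the alternating multiderivations, that is, the sections of $f_q^*\Lambda^pTX'$. These spaces are killed by $b$ and preserved by $\partial$ and $\sigma$.

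For each $q$, the inclusion $(V^{\bullet,q},0)\to(C^{\bullet,q},b)$ is a quasi-isomorphism. This is the Hochschild–Kostant–Rosenberg theorem, and we recall why it holds along any map. Filter by the total order of the operators. The associated graded complex consists of the sections of the pullback by $f_q$ of the reduced cobar complex of $\operatorname{Sym}(TX')$. In each total order this is a finite complex of vector bundles, and its cohomology is the corresponding exterior power of $TX'$. Exact sequences of vector bundles split in both our settings, so this remains true after pulling back and taking sections. The filtration is exhaustive and bounded below, which gives the assertion.

The bicomplexes lie in the first quadrant, so $V\to C$ is a quasi-isomorphism of total complexes.

**Step 2: the sign.** Fix $p$, and let $E=f^*\Lambda^pTX'$, a $G$-equivariant bundle on $X$. Given $(g_1,\dots,g_q,x)$, put
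$$x_i=g_{i+1}\cdots g_q\cdot x,\qquad \mu_i=\mu(x_i)\qquad(0\le i\le q).$$
An element $c\in V^{p,q}$ has values $c(g_1,\dots,g_q,x)\in E_{x_0}$.

On alternating $p$-cochains, $r$ acts by $(-1)^{(p-1)(p-2)/2+p(p-1)/2}=(-1)^{p-1}$. By (3) for $X'$ and the identity $\mu'f=\psi\mu$, the map $\iota'_*:E_{\iota x_0}\to E_{x_0}$ is $(-1)^p$ times the action of $\mu_0$. Therefore $\sigma=-T$ on $V$, where
$$(Tc)(g_1,\dots,g_q,x)=\mu_0\cdot c(\theta g_1,\dots,\theta g_q,\iota x).$$

**Step 3: $T$ is homotopic to the identity.** Define $H:V^{p,q+1}\to V^{p,q}$ by
$$(Hc)(g_1,\dots,g_q,x)=\sum_{i=0}^q(-1)^i\,c(g_1,\dots,g_i,\mu_i,\theta g_{i+1},\dots,\theta g_q,\iota x),$$
and let $H=0$ on $V^{p,0}$. Every summand lies in $E_{x_0}$, because $\mu_i\cdot\iota x_i=x_i$.

For $c\in V^{p,q}$, expand $H\partial c$. Its terms are of three kinds.

* The first face of the summand $i=0$ gives $Tc$. The last face of the summand $i=q$ gives $-c$.
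* For $1\le i\le q$, a term with the entry $g_i\mu_i$ occurs with sign $+$, and the same term with the entry $\mu_{i-1}\theta(g_i)$ occurs with sign $-$. These cancel by (2).
* In all other terms $\mu_i$ remains a separate entry. These are the terms of $-\partial Hc$.

Thus $H\partial+\partial H=T-\mathrm{id}$, so $\sigma=-1$ on cohomology. Averaging over $\sigma$ gives $H^\bullet(C^\sigma)=H^\bullet(C)^\sigma=0$. ∎

## 4. Proof of Theorem 2

Write $m_G$ for the star product on $G$, and $m_G^{(3)}$ for its threefold product.

### 4.1. Existence

Use the complex of the identity morphism of $(G,X)$. We seek $*=\sum h^km_k$ and $\rho=\sum h^k\rho_k$, with $m_0$ the pointwise product, $\rho_0=a^*$, and
$$m_k\in(C^{2,0})^\sigma,\qquad \rho_k\in(C^{1,1})^\sigma\qquad(k\ge1).$$
For any such series, $1$ is a unit, $\rho(1)=1$, and (1) holds. Put $P=(\Delta\boxtimes1)\rho$ and $R=(1\boxtimes\rho)\rho$. We need the following three defects to vanish:
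$$\begin{aligned}A(u,v,w)&=u*(v*w)-(u*v)*w,\\ B(u,v)&=\rho u*\rho v-\rho(u*v),\\ L&=P-R.\end{aligned}$$

Their coefficients lie in $C^{3,0}$, $C^{2,1}$ and $C^{1,2}$ respectively. They are $\sigma$-invariant, because (1) and the symmetry of the deformation of $G$ give
$$\begin{aligned}\iota^*A(\iota^*w,\iota^*v,\iota^*u)&=-A(u,v,w),\\ (\theta\times\iota)^*B(\iota^*v,\iota^*u)&=B(u,v),\\ (\theta\times\theta\times\iota)^*L\,\iota^*&=L.\end{aligned}$$

The next four identities hold exactly. Each follows by substituting the definitions and using only the bialgebra axioms on $G$.
$$u*A(v,w,z)-A(u*v,w,z)+A(u,v*w,z)-A(u,v,w*z)+A(u,v,w)*z=0,$$
$$\begin{aligned}&\rho u*B(v,w)-B(u*v,w)+B(u,v*w)-B(u,v)*\rho w\\&\qquad=(m_G^{(3)}\boxtimes A)(\rho u,\rho v,\rho w)-\rho A(u,v,w),\end{aligned}$$
$$\begin{aligned}&Ru*Lv-L(u*v)+Lu*Pv\\&\qquad=-(m_G\boxtimes B)(\rho u,\rho v)+(\Delta\boxtimes1)B(u,v)-(1\boxtimes\rho)B(u,v),\end{aligned}$$
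$$(1\boxtimes L)\rho-(\Delta\boxtimes1\boxtimes1)L+(1\boxtimes\Delta\boxtimes1)L-(1\boxtimes1\boxtimes\rho)L=0.$$

Suppose the terms of order less than $n$ have been chosen so that the defects vanish modulo $h^n$. For $n=1$ the classical structure does this. Let $A_n,B_n,L_n$ be the coefficients of $h^n$ in the defects. At order $h^n$, the four identities read
$$bA_n=0,\qquad bB_n=\partial A_n,\qquad bL_n=-\partial B_n,\qquad\partial L_n=0 .$$
So $(A_n,B_n,L_n)$ is a cocycle of degree $3$ in $C^\sigma$.

Adding $h^n(m_n,\rho_n)$ to $(*,\rho)$ changes this cocycle by
$$(bm_n,\ \partial m_n+b\rho_n,\ -\partial\rho_n)=D(m_n,\rho_n).$$
By Proposition 5, some $\sigma$-invariant pair $(m_n,\rho_n)$ cancels it. Induction on $n$ proves (a).

### 4.2. Morphisms

Now use the complex of $(\psi,f)$. We seek $F=f^*+\sum_{k\ge1}h^kF_k$ with $F_k\in(C^{1,0})^\sigma$. These conditions express that $F$ is differential along $f$, that $F(1)=1$, and that $F\iota'^*=\iota^*F$.

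This time put $P=\rho F$ and $R=(\Psi\boxtimes F)\rho'$. The defects are
$$M(u,v)=Fu*Fv-F(u*v),\qquad N=P-R .$$
As before, their coefficients are $\sigma$-invariant. They lie in $C^{2,0}$ and $C^{1,1}$. The axioms for the two deformations and for $\Psi$ give
$$Fu*M(v,w)-M(u*v,w)+M(u,v*w)-M(u,v)*Fw=0,$$
$$Ru*Nv-N(u*v)+Nu*Pv=\rho M(u,v)-(\Psi m_{G'}\boxtimes M)(\rho'u,\rho'v),$$
$$(\Psi\boxtimes N)\rho'-(\Delta\boxtimes1)N+(1\boxtimes\rho)N=0.$$

If $M$ and $N$ vanish modulo $h^n$, these identities yield
$$bM_n=0,\qquad bN_n=-\partial M_n,\qquad \partial N_n=0.$$
So $(M_n,N_n)$ is a cocycle of degree $2$ in $C^\sigma$. Adding $h^nF_n$ to $F$ changes it by $(bF_n,-\partial F_n)=DF_n$. Proposition 5 and induction give the existence of $F$.

If two solutions agree modulo $h^n$, the coefficient of $h^n$ in their difference is a cocycle of degree $1$ in $C^\sigma$. This complex is acyclic and is zero in degree $0$, so that coefficient vanishes. Hence $F$ is unique. ∎

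By uniqueness, these lifts respect composition. Quantization of symmetric $G$-spaces is therefore functorial.

**Remark 6.** Call a deformation *even* if $h\mapsto-h$ reverses the product and preserves the coproduct or coaction. If the deformation of $G$ is even, that of $X$ can be chosen even.

Indeed, evenness says that $(m_k,\rho_k)$ lies in the $(-1)^k$-eigenspace of $r$. If this holds for $k<n$, then $(A_n,B_n,L_n)$ lies in the $(-1)^n$-eigenspace, and we may project $(m_n,\rho_n)$ onto that eigenspace.

In this case $u*v=uv+\frac h2\{u,v\}+O(h^2)$ and $\rho=a^*+O(h^2)$. These are the normalizations of a local equivariant quantization in [EK, Definition 2.1].

## 5. Quantization of the group, and the rest of Theorem 1

We use two published results.

**Drinfeld's construction** ([D]; see also [BN]). There is a rational Drinfeld associator $Z$ that is even, meaning $Z(-x,-y)=Z(x,y)$. Let $\mathfrak d$ be a Lie algebra and $t\in(S^2\mathfrak d)^{\mathfrak d}$. Then $\mathfrak d$-modules, with morphisms extended to power series in $h$, form a braided monoidal category. Its associativity constraint is $Z(ht_{12},ht_{23})$ and its braiding is $\beta=\mathrm{flip}\circ e^{ht/2}$.

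**Ševera's theorem** ([Š, Theorem 1], with arrows reversed; see also [PŠ, §3]). Let $\mathcal A$ be a commutative algebra in a braided monoidal category $\mathcal D$. Let $I$ be a braided lax monoidal functor from $\mathcal D$ to a symmetric monoidal category. Assume that the unit $\mathbf 1\to I(\mathcal A)$ is invertible, and that so are all the maps
$$\tau:I(Y\otimes\mathcal A)\otimes I(\mathcal A\otimes Y')\to I((Y\otimes\mathcal A)\otimes Y')$$
given by multiplying the two middle factors. Then $I(\mathcal A\otimes\mathcal A)$ is a Hopf algebra. Its product comes from the braided tensor product algebra $\mathcal A\otimes\mathcal A$. Its coproduct is $\tau^{-1}\circ I(\mathrm{id}\otimes\mathrm{unit}\otimes\mathrm{id})$, and its counit comes from the multiplication of $\mathcal A$.

**Proposition 7.** *Every Poisson group $(G,\pi)$ has an even deformation quantizing $\pi$, and these deformations can be chosen so that:*

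1. *pullback by a morphism of Poisson groups is a bialgebra map;*
2. *replacing $\pi$ by $-\pi$ has the same effect as replacing $h$ by $-h$;*
3. *the bialgebra is undeformed if $\pi=0$.*

*Proof.* **Construction.** Let $(e_i)$ be a basis of $\mathfrak g$, and let the superscript $R$ denote right-invariant extension. Write
$$\{u,v\}=\sum\pi^{ij}\,(e_i^Ru)(e_j^Rv).$$
The double $\mathfrak d=\mathfrak g\oplus\mathfrak g^*$ acts on $G$ by infinitesimal translations and dressing transformations [LW]:
$$\xi+\alpha\longmapsto-\xi^R+\pi(\alpha^R,\cdot\,).$$
The invariant element $t=-\sum(e_i\otimes e^i+e^i\otimes e_i)$ acts on $\mathcal O(G\times G)$ as
$$t=\sum_{i,j}\big(\pi^{ij}(g_2)-\pi^{ij}(g_1)\big)\,e_i^R\boxtimes e_j^R. \tag{4}$$
Multiplicativity of $\pi$ says that $(\pi^{ij})$ is a group $1$-cocycle with values in $\Lambda^2\mathfrak g$. Hence (4) commutes with diagonal left translation by every element of $G$.

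Let $\mathcal A=\mathcal O(G)$. Let $\mathcal D$ have the objects $\mathcal A^{\otimes n}=\mathcal O(G^n)$ for $n\ge0$. Its morphisms are the power series of linear maps that commute with the diagonal actions of $G$ and $\mathfrak d$. In the smooth setting we use continuous maps and completed tensor products. Give $\mathcal D$ Drinfeld's braided structure, using an even associator.

The pointwise product $m$ is restriction to the diagonal, so (4) gives $m\circ t=0$. Hence $m$ absorbs the braiding, and the triple product absorbs the associator. Thus $\mathcal A$ is a commutative algebra in $\mathcal D$.

Let $I$ be the functor of $G$-invariants. Every term of $t$ has a factor in $\mathfrak g$, so $t$ kills $I(Y)\otimes I(Y')$. Thus $I$ is braided lax monoidal.

For $n\geq1$, identify $I(\mathcal A^{\otimes n})$ with $\mathcal O(G^{n-1})$ using the coordinates $g_i^{-1}g_{i+1}$. Then $I(\mathcal A)$ is the ground field, and every $\tau$ is the identity modulo $h$. Ševera's theorem gives a Hopf algebra structure on $\mathcal O(G)[[h]]$. It deforms the classical one and has unit $1$ and counit $\mathrm{ev}_e$.

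The structure maps are built from the differential operators $t_{ij}$ and from pullbacks by permutations, diagonals and projections. The inverse of $\tau$ is a geometric series in differential operators. So $*$ is bidifferential, and $\Delta$ is differential along the multiplication.

**The first-order term.** We have $Z(ht_{12},ht_{23})=1+O(h^2)$. The coefficient of $h$ in $(u*v)(g)$ is therefore
$$\tfrac12\,t_{23}\big[u(g_1^{-1}g_2)\,v(g_3^{-1}g_4)\big]\Big|_{g_1=g_3=e,\ g_2=g_4=g}=\tfrac12\{u,v\}(g).$$
So the deformation quantizes $\pi$.

**Properties 1–3.** A morphism of Poisson groups intertwines the operators (4), and hence all the structure maps. These maps depend on $h$ and $\pi$ only through $ht$, and (4) is linear in $\pi$. This proves all three properties.

**Evenness.** The substitution $h\mapsto-h$ fixes the associator and replaces $\beta=\beta_{\mathcal A,\mathcal A}$ by $\beta^{-1}$. The coproduct involves no braiding, so it is unchanged. Suppressing associators, the products on $\mathcal A\otimes\mathcal A$ for the parameters $\pm h$ are
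$$m^\pm=(m\otimes m)(1\otimes\beta^{\pm1}\otimes1).$$
The hexagon axioms give
$$\beta_{\mathcal A\otimes\mathcal A,\,\mathcal A\otimes\mathcal A}=(1\otimes\beta\otimes1)(\beta\otimes\beta)(1\otimes\beta\otimes1).$$
Since $m\beta=m$, we obtain $m^-\circ\beta_{\mathcal A\otimes\mathcal A,\mathcal A\otimes\mathcal A}=m^+$. On a tensor product of two invariants, this braiding is the flip. Hence $v*_{-h}u=u*_hv$. ∎

**Proof of Theorem 1(b).** Take the deformation of Proposition 7. The map $\theta:(G,-\pi)\to(G,\pi)$ is a morphism of Poisson groups. Properties 1 and 2 and evenness give
$$\theta^*(u*_hv)=\theta^*u*_{-h}\theta^*v=\theta^*v*_h\theta^*u,\qquad(\theta\times\theta)^*\Delta=\Delta\theta^*.$$
So the deformation is symmetric. ∎

**Proof of Theorem 1(c).** Existence is Theorem 2(a). Uniqueness up to a unique equivalence is Theorem 2(b) for the identity morphism.

The commutator of the star product defines a Poisson tensor on $X$. The coefficient of $h$ in $\rho([u,v]_*)=[\rho u,\rho v]_*$ shows that the action is Poisson for this tensor. By (1), $\iota$ is anti-Poisson. By Theorem 1(a), the tensor is $\pi_X$. ∎

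**Proof of Theorem 1(d).** Again take the deformation of Proposition 7. The zero set $G_0$ of $\pi$ is a closed $\theta$-stable subgroup, and $X_0=\mu^{-1}(Q\cap G_0)$ is a symmetric $G_0$-space. Give $G_0$ and $X_0$ their undeformed structures, which are symmetric.

By properties 1 and 3, restriction $\mathcal O(G)[[h]]\to\mathcal O(G_0)[[h]]$ is a bialgebra map. Theorem 2(b) gives an algebra map $F:\mathcal O(X)[[h]]\to\mathcal O(X_0)[[h]]$ that deforms restriction. For $x\in X_0$, the map $\chi=\mathrm{ev}_x\circ F$ is therefore a character deforming $\mathrm{ev}_x$.

Put $J=(1\boxtimes\chi)\rho$. This is an algebra map deforming pullback by the orbit map, and
$$\Delta J=(1\boxtimes1\boxtimes\chi)(\Delta\boxtimes1)\rho=(1\boxtimes1\boxtimes\chi)(1\boxtimes\rho)\rho=(1\boxtimes J)\rho.$$

For $X=G/K$, take $x=eK$, which lies in $X_0$ because $\pi(e)=0$. Modulo $h$, the map $J$ is the inclusion $\mathcal O(G/K)\subset\mathcal O(G)$. So $J$ is injective, and its image is the required coideal subalgebra. ∎

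## 6. Components excluded by Xu's hypothesis

In both examples $\theta$ is conjugation by an element $s$ with $s^2=e$. The map $x\mapsto xs$ then identifies $Q$ with $\{y\in G:y^2=e\}$, and the twisted action with conjugation.

**Example 8.** Let $G=U(n)$ carry the standard Poisson structure, with $r$-matrix
$$\sum_{j<k}(E_{jk}-E_{kj})\wedge\sqrt{-1}\,(E_{jk}+E_{kj}).$$
Let $s$ be the antidiagonal permutation matrix. Conjugation by $s$ negates the $r$-matrix, so $\theta$ is anti-Poisson. The components of $Q$ are the Grassmannians $\mathrm{Gr}(k,n)$ for $0\le k\le n$, on which $\operatorname{tr}(xs)=n-2k$.

The tensor $\pi$ vanishes exactly on the diagonal torus [LW]. For diagonal $x$ we have $|\operatorname{tr}(xs)|\le1$. So Xu's hypothesis holds on at most two of the $n+1$ components, while Theorem 1(a) and (c) apply to all of them.

**Example 9.** Let $G=\mathbb C^2\rtimes GL_2(\mathbb C)$, with elements $(v,g)$. The triangular $r$-matrix $e_1\wedge e_2\in\Lambda^2\mathbb C^2$ gives the Poisson group structure
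$$\pi(v,g)=(\det g-1)\,\partial_{v_1}\wedge\partial_{v_2}.$$
Conjugation by $s=\operatorname{diag}(1,-1)$ is anti-Poisson. The plane $\{(v,-s):v\in\mathbb C^2\}$ is a component of $Q$, and on it $\pi_Q=-2\,\partial_{v_1}\wedge\partial_{v_2}$ is symplectic.

Since $\pi(e)=0$, no orbit map onto this component is Poisson. Hence no map $J$ as in Theorem 1(d) exists there. The component is nevertheless a Poisson symmetric space with a canonical equivariant quantization, by Theorem 1(a) and (c).
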